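# Exact smoothness criteria for character varieties of non-orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho, Wilkin and Wu proved that a good flat connection with vanishing second cohomology is a smooth point of the moduli space. We prove the converse for every closed hyperbolic non-orientable surface and every connected complex reductive group. The only exceptions occur for rank-one factors on the surface of Euler characteristic −1, and we determine them. The criterion extends to all one-relator groups with relation $x_1^2\cdots x_h^2=v(y)$, $h\ge3$. For arbitrary groups of deficiency at least three, we show that goodness is necessary at unobstructed points. We also determine exactly when all fibres of the word map $x_1^2\cdots x_h^2$, $h\ge 3$, have rational singularities.

## 1. Introduction

Let $G$ be a connected complex reductive group, $\bar G=G/Z(G)$, and $\mathfrak s=[\mathfrak g,\mathfrak g]=\operatorname{Lie}\bar G$. Let $G^{(1)}\subset\bar G$ be the product of the simple factors isomorphic to $\mathrm{PGL}_2$. For a finitely presented group $\Pi$, consider the schemes
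$$R=\operatorname{Hom}(\Pi,G),\qquad X=R/\!\!/G .$$
Write $Z_\rho=Z_G(\rho)/Z(G)\subset\bar G$ for the stabiliser of $\rho\in R$. We call $\rho$ *reductive* if its orbit is closed. A reductive $\rho$ is *irreducible* if $Z_\rho$ is finite, and *good* if $Z_\rho=1$. Cohomology is taken with respect to $\operatorname{Ad}\circ\rho$.

### Previous results

Ho, Wilkin and Wu [HWW, Corollary 2.5] proved that the moduli space of flat connections on a compact manifold $M$ is smooth at a good connection with $H^2(M,\operatorname{ad}'P)=0$. They also gave an algebraic version. For an aspherical surface, both statements say
$$\rho\text{ good and }H^2(\Pi,\mathfrak s)=0\ \Longrightarrow\ X\text{ is smooth at }[\rho].\tag{1}$$
They showed that the $H^2$ condition cannot be dropped for non-orientable surfaces. They also showed that the converse of (1) fails for the Klein bottle, and examined it for $\mathrm{SL}_2$ and four cross-caps.

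For free groups of rank at least two, the smooth locus is the good locus if $G^{(1)}=1$ or the rank is at least three. This is due to Richardson [Ri], Florentino–Lawton–Ramras [FLR] and Guérin–Lawton–Ramras [GLR].

For orientable surfaces of genus at least two, $R$ has rational singularities and $X$ has symplectic singularities. This is due to Herbig–Schwarz–Seaton [HSS], after [AA, Bu, GH]; see also Shu [Sh].

Less was known for non-orientable surfaces:

* Benyash-Krivets and Chernousov [BC] described the components of $R$ for $\mathrm{GL}_N$ and $\mathrm{SL}_N$.
* Liebeck and Shalev [LS] computed dimensions for simple $G$.
* Porti [Po] described the singularities at certain reducible representations into real special linear groups.
* Chen [Ch] described a smooth open part of $X$ for $\mathrm{SL}_2$ and three cross-caps.

### New results

Let $h\ge3$ and $n\ge0$, let $v$ be any word in $y_1,\dots,y_n$, and put
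$$\Pi=\langle x_1,\dots,x_h,y_1,\dots,y_n\mid x_1^2\cdots x_h^2=v\rangle .\tag{2}$$
For $n=0$ this is the fundamental group of the connected sum $N_h$ of $h$ projective planes.

**Theorem A.** *Let $\Pi$ be as in (2) and let $\rho$ be reductive.*

1. *If $h+n\ge4$ or $G^{(1)}=1$, then $X$ is smooth at $[\rho]$ if and only if $H^2(\Pi,\mathfrak s)=0$ and $\rho$ is good.*
2. *If $(h,n)=(3,0)$, then $X$ is smooth at $[\rho]$ if and only if $H^2(\Pi,\mathfrak s)=0$ and $Z_\rho$ is a connected subgroup of $G^{(1)}$.*

This determines the smooth locus of the moduli space of flat $G$-connections on every closed hyperbolic non-orientable surface. The scheme $X$ is reduced by Theorem C, so smoothness as a scheme and as a variety agree.

**Theorem B.** *Let $\Pi$ be any group with $d$ generators and $r$ relators, and let $\rho$ be reductive.*

1. *If $H^2(\Pi,\mathfrak s)=0$, then $R$ is smooth at $\rho$.*
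2. *Suppose that $R$ is smooth at $\rho$. If $d-r\ge3$, or if $d-r=2$ and $G^{(1)}=1$, then $X$ is smooth at $[\rho]$ if and only if $\rho$ is good. If $d-r=2$ and $X$ is smooth at $[\rho]$, then $Z_\rho$ is a connected subgroup of $G^{(1)}$.*

Part 1 is left open in [HWW, §3.1], but it is standard obstruction theory (cf. [GM]), and we claim no novelty for it. Part 2 extends the results on free groups quoted above to all groups of the same deficiency.

**Theorem C.** *Let $h\ge3$ and $w_h\colon G^h\to G$, $w_h(g)=g_1^2\cdots g_h^2$.*

1. *The map $w_h$ is flat, and its fibres are reduced local complete intersections. In each fibre, the locus where $dw_h$ has corank at least $c$ has codimension at least $c$.*
2. *If $h\ge4$ or $G^{(1)}=1$, all fibres have rational singularities. Otherwise some fibre is not normal.*
3. *For $\Pi$ as in (2), $R$ is a reduced local complete intersection of pure dimension $(h+n-1)\dim G$. If $h\ge4$ or $G^{(1)}=1$, then $R$ and $X$ are normal with rational singularities.*

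For $h\ge4$, rational singularities can also be approached by comparing with two commutators through the Frobenius–Schur formula, using [AA, HSS]. That comparison does not reach $h=3$. Our proof treats all $h\ge3$ through a new inequality for jets of symmetric pairs, Proposition 3.1.

The route to rational singularities through degenerations and jets follows [AA, Bu, HSS]. The idea of bounding linear spaces of nilpotent elements in this context comes from [HSS].

### Results used

Besides textbook facts, we use the following.

* **Richardson [Ri].** A tuple in $G^d$ has closed orbit exactly when the Zariski closure of the group it generates is reductive. Irreducibility is an open condition.
* **Luna's étale slice theorem [Lu].** In particular, let $x$ be a smooth point with closed orbit, stabiliser $Z$, and normal space $N$ to the orbit. Then the quotient near $[x]$ is étale-locally isomorphic to $N/\!\!/Z$ near $[0]$, and corresponding closed orbits have the same stabilisers. For $x=\rho\in R$ we have $N=H^1(\Pi,\mathfrak g)$.
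* **Mustață [Mu].** A local complete intersection variety has rational singularities if and only if all its jet schemes are irreducible.
* **Elkik [El].** For a flat morphism to a smooth variety, the set of points at which the fibre has rational singularities is open. The total space has rational singularities at those points.
* **Boutot [Bo].** Rational singularities pass to affine quotients by reductive groups.

The isogeny $G\to\bar G\times G/[G,G]$ is étale. By the infinitesimal lifting criterion, so is
$$\operatorname{Hom}(\Pi,G)\to\operatorname{Hom}(\Pi,\bar G)\times\operatorname{Hom}(\Pi,G/[G,G]).\tag{3}$$
The last factor is a group scheme over $\mathbb C$, hence smooth.

## 2. Unobstructed points

**Lemma 2.1.** *Let $Z\subset\bar G$ be a reductive subgroup with Lie algebra $\mathfrak z$. Let $V$ be a $Z$-module containing $\mathfrak s^{\oplus e}\oplus\mathfrak z$, where $e\ge1$. Suppose that $V/\!\!/Z$ is smooth at $[0]$. Then $Z$ is a connected subgroup of $G^{(1)}$, and $Z=1$ if $e\ge2$.*

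*Proof.* By scaling, $V/\!\!/Z$ is smooth everywhere. Choose maximal compact subgroups $Z_c\subset\bar G_c$ of $Z$ and $\bar G$, and let $z\in Z_c$. Choose a maximal torus $T_c$ of $\bar G_c$ containing $z$, with complexification $T$. Choose a regular element $x\in\operatorname{Lie}T_c$, and place it in the first copy of $\mathfrak s$ in $V$.

The vector $x$ is orthogonal to $[\mathfrak s,x]$ for the Hermitian form defined by the Killing form and $\bar G_c$. Hence $Zx$ is closed, by the Kempf–Ness criterion. Its stabiliser is the diagonalisable group $A=Z\cap T$, which contains $z$. The normal space $N$ satisfies $N\oplus\mathfrak z/\operatorname{Lie}A\cong V$, so it contains $\mathfrak s^{\oplus e}$ as an $A$-module.

By Luna's theorem, $N/\!\!/A$ is smooth at $[0]$. Use weight coordinates on $N$. The indecomposable invariant monomials generate $\mathbb C[N]^A$ and give a basis of the cotangent space at $[0]$. They are therefore algebraically independent. Thus invariant monomials factor uniquely into indecomposable ones.

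List as $\alpha_j$, $j\in J$, the nontrivial restrictions to $A$ of the positive roots, taking each root $e$ times. There are distinct coordinates $u_j,u_j'$ of weights $\alpha_j,-\alpha_j$. Each $u_ju_j'$ is indecomposable.

Suppose that $\sum n_j\alpha_j=0$ in the character group of $A$, with the $n_j$ not all zero. Put
$$M=\prod_{n_j>0}u_j^{n_j}\prod_{n_j<0}(u_j')^{-n_j},$$
and obtain $M'$ by exchanging all $u_j$ and $u_j'$. Both monomials are invariant, and $MM'=\prod(u_ju_j')^{|n_j|}$. Unique factorisation makes $M$ a product of monomials $u_ju_j'$, which it is not. So the $\alpha_j$ are $\mathbb Z$-linearly independent.

They generate the character group of $A$, because $\bar G$ is adjoint. Hence $A$ is a torus. If $e\ge2$, independence forces $J=\emptyset$ and $A=1$.

In an irreducible root system of rank at least two, each positive root occurs in a relation $\alpha+\beta=\gamma$ among three distinct positive roots. Independence forces all such roots to be trivial on $A$, so $A\subset G^{(1)}$.

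We have shown that $z\in Z^\circ\cap G^{(1)}$, and that $z=1$ if $e\ge2$. Since $Z_c$ is Zariski dense in $Z$, the lemma follows. ∎

*Proof of Theorem B.* Let $B\to B/I$ be a small extension of local Artin $\mathbb C$-algebras. The map $\bar G(B)\to\bar G(B/I)$ is onto, with abelian kernel $\mathfrak s\otimes I$. The obstruction to lifting a deformation of the image of $\rho$ is the class of the pulled-back group extension in $H^2(\Pi,\mathfrak s)\otimes I$. If this group is zero, $\operatorname{Hom}(\Pi,\bar G)$ is smooth at that point. Part 1 follows from (3).

For part 2, put $e=d-r-1\ge1$. The cochain complex of the presentation is a complex of $Z_\rho$-modules
$$\mathfrak s\to\mathfrak s^d\to\mathfrak s^r.$$
Its cohomology groups are $\mathfrak z_\rho=\operatorname{Lie}Z_\rho$, then $H^1(\Pi,\mathfrak s)$, and a cokernel $W_\rho$. Since $Z_\rho$ is reductive,
$$H^1(\Pi,\mathfrak g)\cong\mathfrak s^{\oplus e}\oplus\mathfrak z_\rho\oplus W_\rho\oplus(\text{a trivial module}).\tag{4}$$
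This holds for every reductive $\rho$. If $R$ is smooth at $\rho$, the local model of $X$ is $H^1(\Pi,\mathfrak g)/\!\!/Z_\rho$. It is smooth if $Z_\rho=1$, and Lemma 2.1 gives the remaining assertions. ∎

## 3. An inequality for jets of symmetric pairs

For a vector space $E$, put $E_m=E\otimes\mathbb C[t]/(t^m)$. For an algebraic group $K$, put $K_m=K(\mathbb C[t]/(t^m))$. Let $(\,,)$ be the Killing form of $\mathfrak s$. For $a,b\in\mathfrak s_m$, let $\langle a,b\rangle$ be the coefficient of $t^{m-1}$ in $(a,b)$. This is a nondegenerate invariant form.

Let $H\subset\bar G$ be a connected reductive subgroup, normalised by an element $\theta\in\bar G$ whose square centralises $H$. Write $\mathfrak h=\mathfrak k\oplus\mathfrak p$ for the $+1$ and $-1$ eigenspaces of $\theta$, and put $K=(H^\theta)^\circ$. Let $\mathfrak c$ be the centre of $\mathfrak h$, and put $\mathfrak p'=\mathfrak p\cap[\mathfrak h,\mathfrak h]$. The Killing form is nondegenerate on $\mathfrak h$, $\mathfrak k$, $\mathfrak p$ and $\mathfrak p'$.

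For $\xi\in\mathfrak p_m$ and a subspace $E\subset\mathfrak s$, set
$$d_E(\xi)=\dim_{\mathbb C}[\xi,E_m].$$
The maps $\operatorname{ad}\xi\colon\mathfrak k_m\to\mathfrak p_m$ and $\operatorname{ad}\xi\colon\mathfrak p_m\to\mathfrak k_m$ are negative transposes. Hence $d_{\mathfrak k}=d_{\mathfrak p}$.

**Proposition 3.1.** *Let $S\subset\mathfrak p_m\setminus\{0\}$ be irreducible and locally closed. For general $\xi\in S$,*
$$\dim S\le d_{\mathfrak k}(\xi)+\tfrac12d_{\mathfrak s}(\xi).$$
*The inequality is strict if $G^{(1)}=1$.*

*Proof.* Let $\delta(S)$ be the right side minus the left side. We fix $\mathfrak s$ and use induction on $m+\dim\mathfrak h$. After shrinking $S$, the finitely many ranks used below are constant on $S$. Define
$$N(\xi)=\{x \bmod t\;:\;x\in\mathfrak p'_m,\ [x,\xi]=0\}\subset\mathfrak p'.$$

**Case 1: $S\subset t^{m-1}\mathfrak p$.** Dividing by $t^{m-1}$, we may assume that $m=1$. After shrinking $S$, the centralisers of the semisimple parts of its elements are all conjugate to one standard Levi subalgebra $\mathfrak l\subset\mathfrak s$. The image of $S$ in $\mathfrak s/\!\!/\bar G$ then has dimension at most $\dim Z(\mathfrak l)$.

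Each fibre of $\mathfrak s\to\mathfrak s/\!\!/\bar G$ is a finite union of orbits. The decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak p\oplus\mathfrak h^\perp$ gives $[\mathfrak s,\xi]\cap\mathfrak p=[\mathfrak k,\xi]$. So each orbit meets $S$ in dimension at most $d_{\mathfrak k}$, and
$$\delta(S)\ge\tfrac12d_{\mathfrak s}-\dim Z(\mathfrak l).$$
Now $\frac12d_{\mathfrak s}$ is at least the number of positive roots outside $\mathfrak l$, while $\dim Z(\mathfrak l)$ is the number of simple roots outside $\mathfrak l$. Hence $\delta(S)\ge0$.

If $\mathfrak l=\mathfrak s$, then $\delta(S)>0$ because $\xi\ne0$. Suppose that $\mathfrak l\ne\mathfrak s$ and $G^{(1)}=1$. Adding a simple root outside $\mathfrak l$ to a neighbouring simple root gives a further positive root outside $\mathfrak l$. So again $\delta(S)>0$.

**Case 2: $\dim N(\xi)>\frac12\dim\mathfrak p'$.** Then $N(\xi)$ is not isotropic. So $\xi$ commutes with some $x\in\mathfrak p'_m$ whose constant term $x_0$ satisfies $(x_0,x_0)\ne0$. The semisimple part $s\in\mathfrak p'$ of $x_0$ is nonzero. Its centraliser $\mathfrak h^s=\mathfrak k^s\oplus\mathfrak p^s$ is a smaller pair of the kind under consideration.

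We have $\mathfrak h=\mathfrak h^s\oplus[s,\mathfrak h]$, and $\operatorname{ad}x_0$ is invertible on the second summand. Hence $\mathfrak p=\mathfrak p^s+[\mathfrak k,x_0]$. Conjugating successively by elements $\exp(t^jk)$ with $k\in\mathfrak k$ and $j\ge1$, we can move $x$ into $\mathfrak p^s_m$. Then $\operatorname{ad}x$ preserves both summands and is invertible on $[s,\mathfrak h]_m$. The conjugated $\xi$ therefore lies in $\mathfrak p^s_m$.

Every semisimple element of $\mathfrak p'$ is $K$-conjugate into a fixed Cartan subspace [KR]. So the subalgebras $\mathfrak h^s$ fall into finitely many $K$-classes. For one representative of each class, take the irreducible components $S'$ of the level sets of $(d_{\mathfrak k},d_{\mathfrak s},d_{\mathfrak k^s})$ on $\mathfrak p^s_m\setminus\{0\}$. Each $S'$ is stable under the connected group with Lie algebra $\mathfrak k^s_m$.

The finitely many sets $K_mS'$ cover $S$. Thus $\dim S\le\dim K_mS'$ for some $S'$ on which $d_{\mathfrak k}$ and $d_{\mathfrak s}$ take the same values as on $S$. For general $\eta\in S'$, both $[\mathfrak k_m,\eta]$ and $T_\eta S'$ contain $[\mathfrak k^s_m,\eta]$. Generic smoothness gives
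$$\dim K_mS'=\dim\big([\mathfrak k_m,\eta]+T_\eta S'\big)\le d_{\mathfrak k}+\dim S'-d_{\mathfrak k^s}.$$
Hence $\delta(S)\ge\delta(S')$, where $\delta(S')$ is computed for $\mathfrak h^s$. The induction hypothesis applies.

**Case 3: neither previous case holds.** Then $m\ge2$, and we may assume that the truncation $\bar\xi\in\mathfrak p_{m-1}$ is nonzero for all $\xi\in S$. Let $\bar S$ be a dense locally closed subset of the image of $S$ under truncation.

Put $\Delta_E=d_E(\xi)-d_E(\bar\xi)$. This is the number of nonzero diagonal entries in the Smith normal form of $\operatorname{ad}\xi\colon E_m\to\mathfrak s_m$. In particular $\Delta_E\ge0$, and $\Delta_E\ge1$ if $[\xi,E_m]\ne0$. The Smith form also gives
$$\Delta_{\mathfrak k}=\Delta_{\mathfrak p}=\Delta_{\mathfrak p'}=\dim\mathfrak p'-\dim N(\xi)\ge\tfrac12\dim\mathfrak p'.$$

Decompose $\mathfrak s=\bigoplus\mathfrak s_\alpha$ into weight spaces for $\mathfrak c$. These are $\mathfrak h$-stable, and $\mathfrak h\subset\mathfrak s_0$. Call a nonzero weight $\alpha$ *active* if $d_{\mathfrak s_\alpha}\ne0$ on $S$. Since $\mathfrak s_{-\alpha}$ is dual to $\mathfrak s_\alpha$, the active weights form pairs $\pm\alpha$. Let $a$ be the number of these pairs. Then $\Delta_{\mathfrak s}\ge\Delta_{\mathfrak k}+\Delta_{\mathfrak p}+2a$, so
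$$\Delta_{\mathfrak k}+\tfrac12\Delta_{\mathfrak s}\ge\dim\mathfrak p'+a.\tag{5}$$

Suppose that $\xi$ and $\xi+t^{m-1}y$ both lie in $S$. Then $y$ acts as zero on $\mathfrak s_\alpha$ for each inactive $\alpha\neq0$. Taking traces shows that all inactive weights vanish on the $\mathfrak c$-component of $y$. The weights span $\mathfrak c^*$, so this component lies in a fixed subspace of dimension at most $a$. Therefore
$$\dim S\le\dim\bar S+\dim\mathfrak p'+a.$$
With (5), this gives $\delta(S)\ge\delta(\bar S)$ and completes the induction. ∎

## 4. Products of squares

The following lemma is a standard application of Gauss sums.

**Lemma 4.1.** *Let $q\colon U\to W^*$ be a homogeneous quadratic map of complex vector spaces. For $\xi\in W$, let $q_\xi$ be the quadratic form $u\mapsto q(u)(\xi)$. Suppose that for each $r$ the set $\{\xi\ne0:\operatorname{rk}q_\xi=r\}$ is empty or has dimension at most $r/2$. Then $q^{-1}(0)$ has pure dimension $\dim U-\dim W$. If all these inequalities are strict, $q^{-1}(0)$ is irreducible.*

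*Proof.* Spread out over a finitely generated subring of $\mathbb C$ containing $1/2$, and reduce modulo a general maximal ideal. This preserves the dimensions of the rank strata. It also preserves the number and dimensions of the geometric irreducible components of $q^{-1}(0)$.

Let $\mathbb F_Q$ be a finite extension of the residue field, and $\psi$ a nontrivial additive character of it. Then
$$\#q^{-1}(0)(\mathbb F_Q)=Q^{-\dim W}\sum_\xi\sum_u\psi(q_\xi(u)).$$
If $q_\xi$ has rank $r$, the inner sum has absolute value $Q^{\dim U-r/2}$. So the count is $O(Q^{\dim U-\dim W})$. In the strict case it is $Q^{\dim U-\dim W}(1+O(Q^{-1/2}))$. Every component has dimension at least $\dim U-\dim W$, so the Lang–Weil estimate gives both claims. ∎

The map $w_h$ commutes with the isogeny $G\to\bar G\times G/[G,G]$, and it is smooth on a torus. So for parts 1 and 2 of Theorem C we may assume $G=\bar G$.

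### Local equations

Let $g\in G^h$ have closed orbit. Let $\Gamma$ be the Zariski closure of $\langle g_1,\dots,g_h\rangle$; it is reductive. Put $A_i=\operatorname{Ad}g_i$ and
$$\mathfrak k=\bigcap_i\ker(A_i-1),\qquad \mathfrak p=\bigcap_i\ker(A_i+1).$$
The words of even length have Zariski closure of index at most two in $\Gamma$. Their centraliser is therefore reductive. All the $A_i$ act on its Lie algebra by the same map, of square one, so this Lie algebra is $\mathfrak k\oplus\mathfrak p$. Section 3 thus applies with $\theta=g_1$.

For $u\in\mathfrak s^h$, set
$$P_i=A_1^2\cdots A_{i-1}^2,\qquad a_{2i-1}=P_iu_i,\qquad a_{2i}=P_iA_iu_i.$$
Then $w_h(e^{u_1}g_1,\dots,e^{u_h}g_h)=e^{a_1}\cdots e^{a_{2h}}w_h(g)$. So the fibre $F$ through $g$ has local equation $f(u)=0$, where
$$f(u)=Du+\tfrac12\sum_{j<k}[a_j,a_k]+O(|u|^3),\qquad Du=\sum_ja_j=\sum_iP_i(1+A_i)u_i.$$

A vector $\xi$ is orthogonal to $\operatorname{im}D$ exactly when $(1+A_i^{-1})P_i^{-1}\xi=0$ for all $i$. By induction on $i$, this means $\xi\in\mathfrak p$. Thus, as in [HWW, Proposition 3.7],
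$$\operatorname{im}D=\mathfrak p^\perp.\tag{6}$$

Put $U=\ker D$. Let $q\colon U\to\mathfrak p$ be the orthogonal projection of the quadratic term of $f$, and put $C=q^{-1}(0)$. The $(m-1)$-st jet scheme $C_m$ of $C$ is the zero scheme of $q\colon U_m\to\mathfrak p_m$. For $\xi\in\mathfrak p_m$, let $q_\xi=\langle\xi,q(\cdot)\rangle$, a quadratic form on $U_m$.

**Lemma 4.2.** $\operatorname{rk}q_\xi\ge(h-2)\,d_{\mathfrak s}(\xi)+2d_{\mathfrak k}(\xi)$.

*Proof.* The alternating form $\omega(a,b)=\langle\xi,[a,b]\rangle$ on $\mathfrak s_m$ has radical $\ker\operatorname{ad}\xi$. Each $A_i$ reverses the sign of $\omega$. Choose a $\Gamma$-stable complex subspace $E$ complementary to the radical. Then $\omega$ is nondegenerate on $E$, and $\dim E=d_{\mathfrak s}$. The spaces $E^+=E\cap\mathfrak k_m$ and $E^-=E\cap\mathfrak p_m$ have dimensions $d_{\mathfrak k}$ and $d_{\mathfrak p}=d_{\mathfrak k}$.

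Put $U_E=U_m\cap E^h$. By (6), the subspace $D(E^h)\subset E$ meets $E^-$ trivially. Hence
$$\dim U_E\ge(h-1)d_{\mathfrak s}+d_{\mathfrak k}.$$
It suffices to show that the radical of $q_\xi|_{U_E}$ has dimension at most $d_{\mathfrak s}-d_{\mathfrak k}$.

Extend $q_\xi$ to $E^h$ by the formula $\frac12\sum_{j<k}\omega(a_j,a_k)$. For $u\in U_E$, put $\tau_k=a_1+\dots+a_k$, so that $\tau_0=\tau_{2h}=0$. For $u'\in E^h$, with associated vectors $a_k'$, we get
$$q_\xi(u+u')-q_\xi(u)-q_\xi(u')=\tfrac12\sum_k\omega(\tau_{k-1}+\tau_k,a_k').$$
If $u$ is in the radical, this linear function of $u'$ vanishes on $U_E$. It then equals $\omega(c,Du')$ for some $c\in E$. Putting $\sigma_k=\tau_k-c$, we obtain
$$\sum_k\omega(\sigma_{k-1}+\sigma_k,a_k')=0\qquad\text{for all }u'\in E^h.$$

Let $B_i=P_iA_iP_i^{-1}$. The vectors $a'_{2i-1}\in E$ are arbitrary, $a'_{2i}=B_ia'_{2i-1}$, and $B_i$ reverses the sign of $\omega$. It follows that
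$$\sigma_{2i}+\sigma_{2i-1}=B_i(\sigma_{2i-1}+\sigma_{2i-2}).$$
The identity $a_{2i}=B_ia_{2i-1}$ reads
$$\sigma_{2i}-\sigma_{2i-1}=B_i(\sigma_{2i-1}-\sigma_{2i-2}).$$
Hence $\sigma_{2i-1}=B_i\sigma_{2i-2}$ and $\sigma_{2i}=B_i\sigma_{2i-1}$.

Since $u_i=P_i^{-1}(\sigma_{2i-1}-\sigma_{2i-2})$, the vector $u$ is the image of $\sigma_0$ under a fixed linear map $E\to E^h$. This map kills $E^+$, which proves the bound. ∎

### Proof of Theorem C

Put $\nu=(h-1)\dim G$. Call the case "$h\ge4$ or $G^{(1)}=1$" the *strict case*.

By Proposition 3.1 and Lemma 4.2, the hypothesis of Lemma 4.1 holds for $q\colon U_m\to\mathfrak p_m$, for every $m$. Its strict form holds in the strict case; for $h\ge4$, use that $d_{\mathfrak s}(\xi)>0$ when $\xi\ne0$. Since $\dim U-\dim\mathfrak p=\nu$, the scheme $C_m$ has pure dimension $m\nu$. In the strict case it is irreducible.

In particular $C$ is a complete intersection, and its tangent scheme $TC=C_2$ has dimension $2\nu$. So $C$ is generically smooth. Being Cohen–Macaulay, it is reduced. In the strict case it has rational singularities, by Mustață's theorem.

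Split $f$ according to $\mathfrak s=\mathfrak p^\perp\oplus\mathfrak p$. The linear terms of the first part and the quadratic terms of the second cut out $C$ in $\mathfrak s^h$. They form a regular sequence, since $\dim C=\nu$. Hence $C$ is the tangent cone of $F$ at $g$, and $\dim_gF=\nu$.

The scheme $TF$ has equations $f(u)=0$ and $df_u(u')=0$. Their leading forms cut out $TC$, so $\dim_{(g,0)}TF\le2\nu$. In the strict case, Elkik's theorem, applied to the deformation to the tangent cone, shows that $F$ has rational singularities at $g$.

We now pass to arbitrary $g$. The two dimension bounds are open conditions on $g\in G^h$, by semicontinuity of fibre dimension for $w_h$ and its tangent map. They are invariant under conjugation and hold on all closed orbits. Every nonempty closed invariant set contains a closed orbit, so they hold everywhere.

Thus $w_h$ is flat, with local complete intersection fibres. In the strict case, the same argument with Elkik's openness theorem gives rational singularities everywhere.

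Every component of $TF$ meets the zero section, so $\dim TF\le2\nu$. At a point of corank $c$, the tangent space of $F$ has dimension $\nu+c$. This gives the codimension bound. Taking $c=1$ shows that $F$ is generically smooth, hence reduced. Part 1 is proved.

To finish part 2, take $h=3$ and $G=\mathrm{PGL}_2$. For a maximal torus $T$, every element of $N_G(T)\setminus T$ is an involution acting by $-1$ on $\operatorname{Lie}T$. As $T$ varies, the triples of such elements form a five-dimensional subset of the six-dimensional fibre $w_3^{-1}(1)$. By (6), they are singular points. So this fibre is not normal. Taking products handles every $\bar G$ with $G^{(1)}\ne1$.

For part 3, the projection $R\to G^n$ is the base change of $w_h$ along $v\colon G^n\to G$. It is therefore flat, with reduced local complete intersection fibres, over a smooth base. This gives the first assertion. The second follows from the theorems of Elkik and Boutot. ∎

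## 5. Proof of Theorem A

Put $e=h+n-2\ge1$. The relator $\mathsf r=x_1^2\cdots x_h^2v^{-1}$ is not a proper power, since as a cyclic word it has exactly one $x_1$-syllable. By Lyndon's theorem [Ly], the presentation complex computes the cohomology of $\Pi$.

Thus $H^2(\Pi,E)$ is the cokernel of the Fox differential $E^{h+n}\to E$, whose first entry is $1+x_1$. For a finite-dimensional module $E$, this gives
$$H^2(\Pi,E)=0\quad\text{if }x_1\text{ does not have eigenvalue }-1\text{ on }E.\tag{7}$$
In particular,
$$W_\rho=H^2(\Pi,\mathfrak s)=H^2(\Pi,\mathfrak g)=\operatorname{coker}d\mathsf r_\rho.$$
This space is a quotient of $\operatorname{coker}dw_h$. Applying Theorem C to the fibres of $R\to G^n$, we obtain, for every connected reductive $G$,
$$\operatorname{codim}_R\{\rho:\dim W_\rho\ge c\}\ge c.\tag{8}$$

### Sufficiency

Suppose that $W_\rho=0$. Then $R$ is smooth at $\rho$. By (4), the local model of $X$ is the product of $(\mathfrak s^{\oplus e}\oplus\mathfrak z_\rho)/\!\!/Z_\rho$ with a vector space. It is smooth if $Z_\rho=1$.

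Suppose instead that $e=1$ and that $Z_\rho\subset G^{(1)}$ is connected. The algebra $\mathfrak z_\rho=\mathfrak s^\Pi$ is the sum of its intersections with the simple ideals. So $Z_\rho$ is a product of subgroups of the $\mathrm{PGL}_2$ factors. Each nontrivial one acts in one of two ways:

* as $\mathbb G_m$ with weights $1,-1,0,0$;
* as $\mathrm{SO}_3$ on a pair of vectors in $\mathbb C^3$.

Both actions have quotient $\mathbb C^3$, so the local model is smooth.

### Necessity

Suppose that $X$ is smooth at $[\rho]$. Then it is smooth at the image of every representation close enough to $\rho$.

**Step 1. The group $Z_\rho^\circ$ is trivial if $e\ge2$, and lies in $G^{(1)}$ if $e=1$.**

Let $T$ be a maximal torus of the reductive group $Z_G(\rho)$, and put $L=Z_G(T)$. Then $L$ is connected and reductive, and it contains $\rho(\Pi)$. Also $Z_L(\rho)^\circ=T$ is central in $L$. So $\rho$ is irreducible as a representation into $L$.

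By (8) for $L$, there is an irreducible $\rho_1\colon\Pi\to L$, arbitrarily close to $\rho$, with $H^2(\Pi,\mathfrak l)=0$. For $z\in T$, define $\rho_z$ by
$$\rho_z(x_1)=z\rho_1(x_1),\qquad\rho_z(x_2)=z^{-1}\rho_1(x_2),$$
leaving the other generators unchanged. This is again an irreducible representation into $L$, so it is reductive in $G$. Its action on $\mathfrak l$ is that of $\rho_1$.

On a nonzero $T$-weight space $\mathfrak g_\alpha$, the generator $x_1$ acts by $\alpha(z)\operatorname{Ad}\rho_1(x_1)$. For general $z$ near $1$, none of these maps has eigenvalue $-1$. By (7), $W_{\rho_z}=0$.

Theorem B now applies to $\rho_z$. Since $T$ centralises $\rho_z$, its image in $\bar G$ is trivial if $e\ge2$ and lies in $G^{(1)}$ if $e=1$. This image is a maximal torus of $Z_\rho$. Its conjugates generate $Z_\rho^\circ$, which proves Step 1.

**Step 2. If $\rho$ is irreducible, then $W_\rho=0$.**

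Put $Z=Z_\rho$. Take a smooth Luna slice $\Sigma\subset G^{h+n}$ at $\rho$, and let $Y=\Sigma\cap R$, the zero scheme of $\mathsf r|_\Sigma$. The maps $\bar G\times Y\to R$ and $Y/Z\to X$ are étale. Each $y\in Y$ is irreducible, and $Z_y$ is its stabiliser in $Z$. After shrinking $\Sigma$, we may assume that $Y/Z$ is smooth.

By Theorem C, $Y$ is a reduced local complete intersection of pure dimension, and (8) holds on $Y$. By (4),
$$T_yY\cong\mathfrak s^{\oplus e}\oplus W_y\oplus(\text{a trivial module})\tag{9}$$
as a $Z_y$-module. Moreover $\dim T_yY=\dim Y+\dim W_y$.

We claim that $Z$ acts freely outside a subset of codimension at least two. Otherwise there is an irreducible subvariety $B\subset Y$ of codimension at most one whose general point $y$ has stabiliser $I\ne1$. The group $I$ fixes $B$ pointwise. Put $V=T_yY$. By (8),
$$\operatorname{codim}_VV^I\le\operatorname{codim}_YB+\dim W_y\le2\operatorname{codim}_YB\le2.$$
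A nontrivial semisimple element of $\bar G$ acts nontrivially on two opposite root spaces. So $\mathfrak s^I$ already has codimension at least two in $\mathfrak s$. By (9), it follows that $\dim W_y=1$ and that $I$ acts trivially on $W_y$.

The differential $d\mathsf r_y$ kills the tangent space to the orbit, so its restriction to $T_y\Sigma$ has the same image. Near $y$, split the equivariant map $\log\mathsf r\colon\Sigma\to\mathfrak g$ as $(f_1,f_2)$, using an $I$-stable decomposition $\mathfrak g=\operatorname{im}d\mathsf r_y\oplus W_y$.

The germ $\{f_1=0\}$ is smooth with tangent space $V$. Since $I$ is finite, it is equivariantly isomorphic to $(V,0)$. Inside this germ, $Y$ is cut out by the single invariant function $f_2$.

Thus the smooth germ $(Y,y)/I\cong(Y/Z,[y])$, of dimension $\dim V-1$, is cut out in $V/I$ by one equation. The maximal ideal of $V/I$ at $[0]$ then has $\dim V$ generators, so $V/I$ is smooth there. This contradicts Lemma 2.1 and proves the claim.

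By the claim, $Y\to Y/Z$ is étale outside codimension two. So $Y$ is regular in codimension one. It is Cohen–Macaulay, hence normal. By Zariski–Nagata purity of the branch locus, $Y\to Y/Z$ is étale everywhere. Therefore $Y$ is smooth, and $W_\rho=0$.

**Step 3. In all cases $W_\rho=0$.**

By Steps 1 and 2, we may assume that $e=1$, so $\Pi=\pi_1(N_3)$. Suppose that $W_\rho\ne0$. We construct irreducible representations $\rho'$ arbitrarily close to $\rho$ with $W_{\rho'}\ne0$. This contradicts Step 2 applied to $\rho'$.

By (3), we may perturb independently the projections $\rho_i$ of $\rho$ to the simple factors of $\bar G$. Define $\mathfrak k_i,\mathfrak p_i\subset\mathfrak s_i$ as in Section 4. By (6), $W_\rho\cong\bigoplus\mathfrak p_i$.

If $\mathfrak k_i=0$, then $\rho_i$ is irreducible, and we leave it unchanged. Otherwise $\mathfrak s_i\cong\mathfrak{sl}_2$ by Step 1, and there are two cases.

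* **$\mathfrak p_i=0$.** The representation scheme is smooth at $\rho_i$, with normal space $\mathfrak s_i\oplus\mathfrak k_i$. Take a compact form of $\mathfrak s_i$ compatible with the stabiliser. The normal space contains arbitrarily small pairs of independent vectors in this compact form. Such a pair has closed orbit and finite stabiliser. By Luna's theorem, there are irreducible representations arbitrarily close to $\rho_i$.

* **$\mathfrak p_i\ne0$.** The reductive subalgebra $\mathfrak k_i\oplus\mathfrak p_i$ has dimension at least two, so it is all of $\mathfrak{sl}_2$. Hence $\rho_i=(\theta,\theta,\theta)$ for an involution $\theta$. Choose a maximal torus $T$ inverted by $\theta$, and take $\tau\in T\setminus\{1\}$ near $1$. The triple of involutions $(\theta,\theta,\theta\tau)$ is a representation of $\Pi$. It is irreducible, since it fixes no point of $\mathbb P^1$. All three entries act by $-1$ on $\operatorname{Lie}T$, so its $H^2$ is nonzero.

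After these perturbations every projection is irreducible, and each factor that had nonzero $H^2$ still has nonzero $H^2$. This gives the required $\rho'$.

So $W_\rho=0$, and $R$ is smooth at $\rho$. Theorem B, with $d-r=e+1$, now gives the stated conditions on $Z_\rho$. ∎

## 6. Consequences and limits

Let $\varepsilon$ be the orientation character of $N_h$, so that $\varepsilon(x_i)=-1$.

**Corollary 6.1.** *Let $\Pi=\pi_1(N_h)$ with $h\ge3$.*

1. *Let $G=\mathrm{GL}_N$ or $\mathrm{SL}_N$, with $(h,N)\ne(3,2)$. A reductive $\rho$ gives a smooth point of $X$ if and only if it is irreducible and $\rho\not\cong\rho\otimes\varepsilon$.*
2. *The whole $\mathrm{SL}_2$-character variety of $N_3$ is smooth.*

*Proof.* For these groups, irreducible representations are good, and (6) identifies $W_\rho$ with $\operatorname{Hom}_\Pi(\rho,\rho\otimes\varepsilon)$. This gives part 1.

For $\mathrm{SL}_2$, the group $Z_\rho$ is connected for every reductive $\rho$. If $W_\rho\ne0$, each $\operatorname{Ad}\rho(x_i)$ has eigenvalue $-1$, so $\rho(x_i)^2=-1$. For $h=3$ this contradicts the relation. Part 2 follows from Theorem A. ∎

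The bound $h\ge3$ is sharp in Theorems A and C. For the Klein bottle, [HWW, Appendix] gives smooth points with $H^2\ne0$. Also $w_2^{-1}(1)\cong\{(x,a):xax^{-1}=a^{-1}\}$. For nonabelian $G$, infinitely many conjugacy classes are closed under inversion, and each contributes a subset of dimension $\dim G$. So $w_2$ is not flat.

The necessity of $H^2=0$ does not extend to all groups of large deficiency. For $\Pi=\mathbb Z^2*F_2$ and $G=\mathrm{SL}_2$, a general representation gives a smooth point and has $H^2\ne0$.
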